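# Approval Voting and the Condorcet Winner

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approval voting in a large electorate of strategic voters with independent private values. With three candidates and a Poisson number of voters, the Condorcet winner is known to be elected in some equilibrium. We prove this for any number of candidates and any distribution of strict preferences, in Poisson, binomial and fixed-size electorates. The Condorcet winner's probability of defeat vanishes at least at the exponential rate of a majority vote against her strongest rival. The same argument gives an ordinal condition under which other candidates also win, which we apply to spatial elections. The other equilibria become worse as the field grows: with four candidates, but not with three, a candidate whom every voter ranks below the Condorcet winner can win with probability tending to one.

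## 1 Introduction

Under approval voting, each voter supports as many candidates as he wishes, and the candidate with the most support wins (Brams and Fishburn, 1978). A central argument for the rule is that strategic voters can use it to elect the Condorcet winner, the candidate who beats every other in a majority vote. Laslier (2009) makes this argument in a model in which individual approvals are lost independently of each other. His voters follow the *leader rule*: they approve everyone they prefer to the expected winner, and they approve the expected winner if they prefer her to the runner-up.

In the standard Bayesian models of large elections, the uncertainty concerns who votes and what they prefer (Palfrey, 1989; Myerson, 1998). Since one ballot carries several approvals, the candidates' scores are correlated, and the leader rule need not be a best response. Núñez (2010) shows that the Condorcet winner can then lose in equilibrium. Durand, Macé and Núñez (2024) show that with three candidates she nevertheless wins in *some* equilibrium. To our knowledge, the question has remained open for four or more candidates. This paper settles it.

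The difficulty is that trailing candidates cannot be assumed away. Under plurality rule, a candidate can be kept out of the race by the expectation that nobody votes for her. Under approval voting, supporting her costs nothing. Her score is therefore determined by the rare events in which she ties for first place, often with several rivals at once. These events depend on all the other scores, and the votes they induce depend on preference intensities.

Our first result is that the Condorcet winner is elected in some equilibrium, whatever the number of candidates and the distribution of utilities. The proof does not compute the scores of the trailing candidates. It shows that any candidate who becomes the most serious threat to the leader is compared with the leader alone. She then receives exactly her pairwise support, which is a minority when the leader is the Condorcet winner. A fixed-point argument turns this observation into an exact equilibrium of every sufficiently large election.

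Our second result recovers part of the leader rule's predictive content. Suppose that voting by the rule would reproduce the leader and the challenger on which it is based. Then some equilibrium elects that leader, even when the rule itself is not an equilibrium. In an application (Section 5), this shows that a one-dimensional electorate can elect the median candidate, but can also elect a candidate whom a majority ranks below her.

Our third result concerns the worst equilibria. With four candidates, a strict equilibrium can elect a candidate who is Pareto dominated by the Condorcet winner. This cannot happen with three.

**Related Literature.** The paper belongs to the literature on strategic approval voting. Myerson and Weber (1993) restrict voters' beliefs about ties directly, through an ordering condition. Myerson (2000, 2002) derives these beliefs in Poisson games, and the square-root formula that we use to rank challengers is his. Núñez (2010) simplifies the computation of the exponential rates of ties, and Núñez (2014) shows that correlated scores can make insincere ballots optimal. De Sinopoli, Dutta and Laslier (2006) give related counterexamples under complete information.

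The closest papers are Durand, Macé and Núñez (2019, 2024). The first characterizes the stable equilibria of three-candidate Poisson games and shows that they violate the ordering conditions. The second contains the three-candidate existence theorem. We remove both the restriction to three candidates and the restriction to Poisson populations. Our fixed-point step is a boundary argument of the kind introduced by Leray and Schauder (1934).

A separate literature asks whether approval voting aggregates information about a common state (Goertz and Maniquet, 2011; Bouton and Castanheira, 2012; Ahn and Oliveros, 2016). Our voters know their own preferences, so their problem is one of coordination.

## 2 A Model of Approval Voting in Large Electorates

There is a finite set $K$ of $m\geq 2$ candidates. A voter's type is a utility vector $u\in[0,1]^K$. Types are drawn independently from a distribution $\rho$, which may have atoms, and preferences are strict with probability one. A candidate $w$ is the *Condorcet winner* if
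$$q_x\equiv\rho(u_x>u_w)<\tfrac12\qquad\text{for all }x\neq w.$$

Each voter casts a ballot $v\in\{0,1\}^K$, where $v_x=1$ means that he approves $x$. The candidate with the most approvals wins. Ties are broken by a uniformly random priority order.

In election $n$, the number of voters has distribution $g_n$, with a finite positive mean and generating function $G_n(s)=\sum_k g_n(k)s^k$. A voter who takes part therefore believes that there are $k$ other voters with probability proportional to $(k+1)g_n(k+1)$. We impose one condition on how the electorate grows.

**Assumption 1 (Large electorate).** *For all $0<s<t\leq1$, $G_n(s)/G_n(t)\to0$ as $n\to\infty$.*

Ties are more likely when few people vote. The assumption ensures that a voter who conditions on a tie still believes that the electorate is large. It holds for a Poisson electorate, where $G_n(s)=e^{n(s-1)}$, and for a fixed electorate, where $G_n(s)=s^n$. It also holds for any sum of $n$ independent copies of a fixed count, and so covers binomial turnout.

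A *strategy* is a measurable map from types to lotteries over ballots. It induces a distribution $\tau$ over ballots. A ballot is *admissible* for a type if it approves his favorite candidate and does not approve his least favorite. An extra approval of a candidate can change the winner only to that candidate, so some best response is always admissible.

An *equilibrium* is a strategy under which almost every type uses only admissible best responses to the induced $\tau$. A sequence of equilibria, defined for all large $n$, *elects* a candidate if she wins with probability tending to one.

Fix a candidate $w$ and a ballot distribution $\tau$. For $x\neq w$, let
$$p_x=\tau(v_w=1,\,v_x=0),\qquad r_x=\tau(v_w=0,\,v_x=1),$$
and define the *closeness* of $x$ to $w$ by
$$c_x(\tau)\equiv\inf_{\theta\geq0}E_\tau\big[e^{\theta(v_x-v_w)}\big]=\begin{cases}1-(\sqrt{p_x}-\sqrt{r_x})^2&\text{if }p_x>r_x,\\ 1&\text{otherwise.}\end{cases}\tag{1}$$
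Closeness is continuous in $\tau$. By Markov's inequality, $x$ ties or beats $w$ among $k$ voters with probability at most $c_x(\tau)^k$.

Write $c(\tau)=\max_{x\neq w}c_x(\tau)$. Then $c(\tau)<1$ exactly when $w$ has the strictly highest expected score, in which case we call her the *leader*. The candidates with $c_x(\tau)=c(\tau)$ are her *main challengers*. Two candidates other than $w$ are *twins* if every ballot in the support of $\tau$ gives them the same vote.

Finally, the *leader rule for the pair $(w,z)$* is the strategy
$$v_w=\mathbf 1[u_w>u_z],\qquad v_x=\mathbf 1[u_x>u_w]\quad\text{for }x\neq w.\tag{2}$$

## 3 Simple Example

A three-candidate Poisson election shows both why the leader rule fails and why the failure stays contained. There are three types.

| Type | Share | Ranking | Leader rule for $(w,z)$ |
|---|---|---|---|
| 1 | 3/5 | $w\succ x\succ z$ | $\{w\}$ |
| 2 | 1/5 | $z\succ w\succ x$ | $\{z\}$ |
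| 3 | 1/5 | $x\succ z\succ w$ | $\{x,z\}$ |

Type 1 has utilities $(u_w,u_x,u_z)=(1,\frac34,0)$. The Condorcet winner is $w$, and her strongest rival is $z$.

**(i) The leader rule is not an equilibrium.** Consider a type-1 voter, and let $N_i$ be the number of other voters of type $i$. Adding $x$ to his ballot matters only if $N_2\leq1$ and $N_3\geq N_1$. His gains in these events are as follows.

| | $N_3=N_1$ | $N_3=N_1+1$ | $N_3\geq N_1+2$ |
|---|---|---|---|
| $N_2=0$ | $-1/8$ | $1/6$ | $3/8$ |
| $N_2=1$ | $1/12$ | $3/8$ | $3/8$ |

The counts are independent, and $N_2=1$ is $n/5$ times as likely as $N_2=0$. Hence he strictly gains once $n\geq8$. He approves a candidate whom he ranks below the leader, because that approval mostly serves to stop $z$.

**(ii) The deviation threatens the Condorcet winner.** Suppose that a fraction $\alpha$ of the type-1 voters add $x$. Her expected score is then $\frac15+\frac35\alpha$ per voter, so she overtakes $w$ when $\alpha>\frac23$.

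**(iii) The deviation limits itself.** By (1), $x$ replaces $z$ as the main challenger at $\alpha\approx0.42$. Between that point and $\frac23$, the decisive tie is between $x$ and $w$, and type-1 voters prefer to drop $x$. The incentive to support her disappears while $w$ is still ahead.

## 4 Main Results

Observation (iii) holds for any number of candidates. In the following lemma, main challengers and twins are defined at the limit distribution $\tau$.

**Lemma 1.** *Let $n_j\to\infty$ and $\tau_j\to\tau$, with $0<c(\tau)<1$. Fix a type $u$ with strict preferences and a ballot $v$ that gives twin main challengers the same vote. Suppose that, for infinitely many $j$, $v$ is a best response of $u$ to $\tau_j$ in election $n_j$.*

*(i) **Votes on the main challengers.** For every main challenger $x$, $v_x=\mathbf 1[u_x>u_w]$.*

*(ii) **Vote on the leader.** If $u$ prefers $w$ to every main challenger, then $v_w=1$. If $u$ prefers every main challenger to $w$, then $v_w=0$.*

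The reason is that different challengers catch up in different ways. The likeliest way for $x$ to tie with $w$ is an excess of ballots that approve $x$ but not $w$, together with a shortage of the opposite ballots. A second candidate who is not her twin needs a different distortion of the electorate. For both to catch up at once is far less likely than for a main challenger to do so alone.

The lemma leaves the votes on all other candidates unrestricted. It is nevertheless enough for our main result.

**Proposition 1 (The Condorcet winner is elected).** *Let $w$ be the Condorcet winner, and let $q=\max_{x\neq w}q_x$.*

*(i) **Existence.** Some sequence of equilibria elects $w$.*

*(ii) **Score and speed.** If $q>0$, the sequence can be chosen so that the expected share of voters approving $w$ tends to $1-q$, and*
$$\Pr(w\text{ loses})\leq(m-1)\,G_n\Big(2\sqrt{q(1-q)}+o(1)\Big).\tag{3}$$

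In a Poisson electorate, the bound in (3) is $\exp\{-n[(\sqrt{1-q}-\sqrt q)^2+o(1)]\}$. This is the exponential rate at which $w$ would lose a majority vote against her strongest rival. Adding weaker candidates therefore need not slow the rate.

The proof considers an artificial election in which voters are gradually forced to follow the leader rule whenever a third candidate comes close to replacing $w$'s strongest rival as main challenger. The artificial election has a fixed point. We then show that no force is used at that fixed point. Otherwise, in a suitable limit, the third candidate would be a main challenger. By Lemma 1 she would receive only her pairwise support against $w$, which is too little to make her one.

The Condorcet property enters the argument through a single inequality, which other candidates may also satisfy. Fix a pair $(w,z)$, let $q=\rho(u_z>u_w)$, and let $\lambda$ be the distribution induced by the leader rule (2). Let $Z$ be the set of candidates $x\neq w$ such that, almost surely, $u_x>u_w$ if and only if $u_z>u_w$. Call the pair *self-consistent* if $0<q<\frac12$ and
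$$c_x(\lambda)<2\sqrt{q(1-q)}\qquad\text{for all }x\notin Z\cup\{w\}.\tag{4}$$
The right-hand side equals $c_z(\lambda)$. Thus, under the leader rule, $w$ leads and her main challengers are exactly the members of $Z$.

**Proposition 2 (Self-consistent leaders are elected).** *If $(w,z)$ is self-consistent, then some sequence of equilibria elects $w$. Along it, the expected share of voters approving $w$ tends to $1-q$, and (3) holds.*

Self-consistency depends only on the distribution of rankings. Preference intensities can change the scores of trailing candidates, as in Section 3, but they cannot eliminate this outcome.

We next ask how bad the other equilibria can be. Say that $y$ *Pareto dominates* $w$ if $\rho(u_y>u_w)=1$.

**Proposition 3 (Pareto dominated winners).**

*(i) **Three candidates.** If $m\leq3$, a Pareto dominated candidate wins with probability at most $\frac12$ in every equilibrium.*

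*(ii) **Four candidates.** There is a four-candidate Poisson election in which a sequence of strict equilibria elects a candidate who is Pareto dominated by the Condorcet winner.*

In the example behind Part (ii), the Condorcet winner is a distant second choice for most voters. Whenever an extra approval would elect her, there is a substantial chance that she displaces the voter's favorite. These voters therefore withhold their support. Many of them still approve the inferior leader, whose decisive tie is with a candidate they like even less.

### 4.1 Discussion

**Trembles.** The equilibria of Propositions 1(ii) and 2 do not rely on any tie having probability zero. Suppose that each ballot is replaced by a uniformly random one with probability $\xi$. For every large $n$, the equilibrium can be chosen so that its joint distribution of rankings and ballots is a limit of equilibrium distributions as $\xi\to0$. Step 5 of Appendix A.2 gives the proof.

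**Genericity.** We do not require the pairwise majorities to be distinct or the utilities to have a density. Several rivals may be equally strong, and they may be preferred to $w$ by exactly the same voters.

**Scope.** Assumption 1 excludes a geometric electorate with mean $n$, for which $G_n(s)/G_n(t)\to(1-t)/(1-s)$. Small electorates then remain relevant conditional on a tie, and our proof does not apply. We also do not treat indifferences or uncertainty about $\rho$.

## 5 Application: Spatial Elections

Suppose that the candidates are ordered on a line and preferences are single-peaked. For a candidate $w$, let $\pi_-$, $\pi_0$ and $\pi_+$ be the shares of voters whose favorite lies to the left of $w$, equals $w$, and lies to the right of $w$. She is the *median candidate* if $\pi_-<\frac12$ and $\pi_+<\frac12$ (Black, 1948).

**Corollary 1 (Median and non-median winners).**

*(i) The median candidate is elected by some sequence of equilibria.*

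*(ii) So is every candidate with $0<\pi_-<\frac12$ and $\pi_0>(\sqrt{1-\pi_-}-\sqrt{\pi_-})^2$.*

Part (i) is a median voter theorem for approval voting with any number of candidates. Part (ii) shows that it cannot hold in every equilibrium.

For instance, take three candidates whose shares of first preferences are $45\%$, $4\%$ and $51\%$ from left to right. The right-wing candidate is the median. Yet the centrist satisfies Part (ii), where the threshold for $\pi_0$ is about $0.5\%$. Right-wing voters approve her in order to stop the left, and she wins with $55\%$ approval. Both outcomes are equilibrium outcomes for all preference intensities.

## 6 Conclusion

In a large electorate with independent private values, approval voting elects the Condorcet winner in some equilibrium, however many candidates run. Correlated scores make the support for trailing candidates hard to predict, but a candidate who becomes the main threat is judged against the leader alone. Other equilibria coexist with this one, and from four candidates onward they can violate even Pareto efficiency. Which of them voters reach through polls and learning is a natural question for further work.

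## A Proofs

### A.1 Proof of Lemma 1

Write $c=c(\tau)$. For $x\neq w$ and a ballot $b$, let $d_x(b)=b_x-b_w$, and let $D_x$ be the sum of $d_x$ over the other voters' ballots. Whatever the voter does, $x$ can win only if $D_x\geq-1$.

Let $\Pr_j$ denote the voter's beliefs in election $n_j$ when the others use $\tau_j$. Let $\Pr_{j,k}$ denote these beliefs given $k$ other voters. The number of other voters has generating function $H_j(s)=G_{n_j}'(s)/G_{n_j}'(1)$.

*Step 1 (The voter's beliefs satisfy Assumption 1).* Let $0<s<t\leq1$ and $s'=(s+t)/2$. Since $G_n$ is convex and nonnegative,
$$G_n'(s)\leq\frac{G_n(s')}{s'-s},\qquad G_n'(t)\geq\frac{G_n(t)-G_n(s')}{t-s'}.$$
Hence
$$\frac{H_j(s)}{H_j(t)}\leq\frac{G_{n_j}(s')}{G_{n_j}(t)-G_{n_j}(s')}\to0.\tag{A.1}$$

*Step 2 (An upper bound on interference).* Let $B$ be the event that at least one of the following occurs:

- some $x\neq w$ who is not a main challenger has $D_x\geq-1$;
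- some $x,y\neq w$ who are not twins have $D_x\geq-1$ and $D_y\geq-1$.

Since $c<1$, we have $p_x>r_x$ for all $x\neq w$. On the support of $\tau$, define $\phi_x=(p_x/r_x)^{d_x/2}$ if $r_x>0$, and $\phi_x=\mathbf 1[d_x=0]$ if $r_x=0$. In both cases $E_\tau[\phi_x]=c_x(\tau)$, and $\phi_x-1$ has the same sign as $d_x$.

If $x$ and $y$ are not twins, then $\phi_x\neq\phi_y$ with positive probability. Therefore
$$E_\tau\big[\sqrt{\phi_x\phi_y}\big]=\frac{c_x(\tau)+c_y(\tau)}2-\frac12E_\tau\big[(\sqrt{\phi_x}-\sqrt{\phi_y})^2\big]<c.$$

On the support of $\tau$, $\phi_x$ is the limit of $e^{\theta d_x}$ as $\theta\uparrow\frac12\log(p_x/r_x)\in(0,\infty]$. We can thus fix finite numbers $\theta_x>0$ and a number $s\in(0,c)$ such that
$$E_\tau\big[e^{\theta_xd_x}\big]<s\quad\text{if }x\text{ is not a main challenger},$$
$$E_\tau\big[e^{(\theta_xd_x+\theta_yd_y)/2}\big]<s\quad\text{if }x,y\text{ are not twins}.$$
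These finitely many strict inequalities also hold under $\tau_j$ for large $j$. By Markov's inequality and a union bound, $\Pr_{j,k}(B)\leq Cs^k$ for all $k$, where $C$ depends on neither $j$ nor $k$. Averaging over $k$ gives
$$\Pr\nolimits_j(B)\leq C\,H_j(s).\tag{A.2}$$

*Step 3 (A lower bound on close races).* Fix a main challenger $x$ and a sign $e\in\{-1,1\}$. Let $A(x,e)$ be the event that all the other ballots lie in the support of $\tau$ and $D_x\in\{0,e\}$.

We first show that, with $k$ ballots drawn from $\tau$, this event has probability at least $c^{k+o(k)}$. If $r_x=0$, then $D_x=0$ has probability $(1-p_x)^k=c^k$.

If $r_x>0$, choose numbers $k_+,k_-,k_0$ of ballots with $d_x=1,-1,0$ that sum to $k$ and satisfy
$$k_+-k_-\in\{0,e\},\qquad \frac{k_\pm}{k}\to\frac{\sqrt{p_xr_x}}{c},\qquad\frac{k_0}{k}\to\frac{1-p_x-r_x}{c}.$$
When $p_x+r_x<1$, take $k_+=k_-=\lfloor k\sqrt{p_xr_x}/c\rfloor$. When $p_x+r_x=1$, take $k_0=0$ and let the parity of $k$ determine $k_+-k_-$. The limiting frequencies have relative entropy $-\log c$ with respect to $(r_x,p_x,1-p_x-r_x)$. By Stirling's formula, these counts occur with probability $c^{k+o(k)}$.

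Now fix $s<t<t'<c$. There is $\bar k$ such that the probability under $\tau$ is at least $(t')^k$ for all $k\geq\bar k$. For large $j$, we have $\tau_j(b)\geq(t/t')\tau(b)$ for every ballot $b$. Hence $\Pr_{j,k}(A(x,e))\geq t^k$ for all $k\geq\bar k$. Since $t^k\leq s^{k-\bar k}$ for $k<\bar k$,
$$\Pr\nolimits_j(A(x,e))\geq H_j(t)-s^{-\bar k}H_j(s).$$
Together with (A.1) and (A.2), this gives
$$\frac{\Pr_j(B)}{\Pr_j(A(x,e))}\to0.\tag{A.3}$$

*Step 4 (The voter is pivotal in a close race).* Let $T$ consist of the main challenger $x$ and her twins. By hypothesis, $v$ is constant on $T$. Fix $y\in T\cup\{w\}$, and let $v^0$ and $v^1$ be the ballots obtained from $v$ by setting the vote on $y$ to $0$ and to $1$.

On $A(x,e)\setminus B$, every $x'\in T$ has $D_{x'}=D_x\geq-1$. Every candidate outside $T\cup\{w\}$ trails $w$ by at least two votes among the other voters, and cannot win. We choose $e$ as follows.

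- If $y\in T$, take $e=2v_w-1$, so that $D_x\in\{v_w-1,v_w\}$.
- If $y=w$, take $e=1-2v_x$, so that $D_x+v_x\in\{0,1\}$.

In both cases, under $v^0$, candidate $y$ either ties with her best rival or trails that rival by one vote. If she ties, moving to $v^1$ changes the winner whenever she has the lowest priority. If she trails, it does so whenever she has the highest priority. So on $A(x,e)\setminus B$, the vote on $y$ changes the winner with conditional probability at least $1/m$.

*Step 5 (Profitable deviations).* Let $\delta>0$ be the smallest utility difference of type $u$. Suppose that reversing the vote on $y$ in $v$ never lowers his utility outside $B$. By Step 4, his expected gain from the reversal is at least
$$\frac{\delta}{m}\big[\Pr\nolimits_j(A(x,e))-\Pr\nolimits_j(B)\big]-\Pr\nolimits_j(B).$$
By (A.3), this is positive for all large $j$, which contradicts the hypothesis on $v$. It remains to find such a $y$ whenever a conclusion of the lemma fails.

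Outside $B$, a vote on $y\in T$ can move the victory only between $y$ and another member of $T\cup\{w\}$. Suppose that $u_x>u_w$ and $v_x=0$. Then $v$ approves nobody in $T$. Let $y$ be the voter's favorite in $T$, whom he also prefers to $w$. Adding her never hurts him outside $B$. Similarly, if $u_x<u_w$ and $v_x=1$, then $v$ approves all of $T$, and dropping his least favorite member of $T$ never hurts him outside $B$. This proves Part (i).

Outside $B$, the vote on $w$ can move the victory only between $w$ and a main challenger. Taking $y=w$ proves Part (ii). ∎

### A.2 Proof of Propositions 1 and 2

Steps 1–5 prove Proposition 2 and the claim about trembles. Step 6 deduces Proposition 1.

Fix a self-consistent pair $(w,z)$. Write $c^*=2\sqrt{q(1-q)}\in(0,1)$ and $Y=K\setminus(Z\cup\{w\})$. We work with joint distributions $\nu$ of a voter's strict ranking and his ballot, which form a finite-dimensional simplex. We write $c_x(\nu)$ for closeness under the ballot marginal, and regard $\lambda$ as such a joint distribution.

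*Step 1 (An artificial election).* Let $\mathrm{BR}_n(\nu)$ be the set of joint distributions induced by strategies that use only admissible best responses to the ballot marginal of $\nu$. This set is nonempty and convex.

The correspondence $\mathrm{BR}_n$ also has a closed graph. To see this, let $\nu_i\to\nu$, and let $\sigma_i$ be such a strategy for $\nu_i$. Pass to a weak* limit $\sigma$ of the $\sigma_i$ in $L^\infty(\rho)$. The induced joint distributions converge to that of $\sigma$. Winning probabilities are continuous in the ballot distribution, so expected utilities converge uniformly in $u$. Each $\sigma_i$ has zero expected regret and puts zero probability on inadmissible ballots. Both properties therefore pass to $\sigma$.

Define the continuous function
$$\Gamma(\nu)=\min\Big\{1-c(\nu),\ \max_{x\in Z}c_x(\nu)-\max_{y\in Y}c_y(\nu)\Big\},$$
where a maximum over the empty set is $0$. If $\Gamma(\nu)>0$, then $0<c(\nu)<1$ and every main challenger lies in $Z$. Self-consistency gives $\Gamma(\lambda)>0$.

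For $0<\eta<\Gamma(\lambda)/2$, let
$$\kappa_\eta(\nu)=\min\big\{1,\max\{0,\,2-\Gamma(\nu)/\eta\}\big\},$$
and let $F(n,\eta)$ be the set of solutions of
$$\nu\in\big(1-\kappa_\eta(\nu)\big)\mathrm{BR}_n(\nu)+\kappa_\eta(\nu)\lambda.\tag{A.4}$$
This set is nonempty by Kakutani's theorem.

Every $\nu\in F(n,\eta)$ has $\Gamma(\nu)>\eta$. Otherwise $\kappa_\eta(\nu)=1$, so $\nu=\lambda$, although $\Gamma(\lambda)>2\eta$. Moreover, if $\Gamma(\nu)\geq2\eta$, then $\kappa_\eta(\nu)=0$ and $\nu$ is induced by an equilibrium.

*Step 2 (Limits of fixed points).* Let $n_j\to\infty$ and $\nu_j\in F(n_j,\eta_j)$, for any numbers $\eta_j\in(0,\Gamma(\lambda)/2)$. Suppose that $\nu_j\to\nu$ and $0<c(\nu)<1$. We claim that:

(a) For every main challenger $x$, $v_x=\mathbf 1[u_x>u_w]$ holds $\nu$-almost surely.

(b) If every main challenger lies in $Z$, then $v_w=\mathbf 1[u_w>u_z]$ holds $\nu$-almost surely, and $c(\nu)=c^*$.

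Take a ranking of positive probability and a ballot $v$ that together violate one of these voting rules. Then $\lambda$ gives this pair probability zero. If $v$ has probability zero under $\nu$, so does the pair.

Otherwise $v$ gives twins the same vote, and Lemma 1 applies. In case (b), the ranking places every main challenger on the same side of $w$ as $z$, so Part (ii) of the lemma determines the vote on $w$. Thus, in either case, for each type with this ranking, $v$ is a best response for only finitely many $j$. By dominated convergence and (A.4), the probability of the pair under $\nu_j$ tends to zero. This proves both voting rules.

In case (b), the two rules give $p_x=1-q$ and $r_x=q$ for every main challenger $x$. Hence $c(\nu)=c^*$.

*Step 3 (No force is used).* We claim that there is $\eta$ such that, for all large $n$, every $\nu\in F(n,\eta)$ has $\Gamma(\nu)>2\eta$.

Suppose not. Then for every $\eta$ there are fixed points with $\eta<\Gamma\leq2\eta$ for arbitrarily large $n$. Let $\nu^\eta$ be a limit point of these as $n\to\infty$. Then $\eta\leq\Gamma(\nu^\eta)\leq2\eta$. By Step 2(b), $c(\nu^\eta)=c^*$, and $v_w=\mathbf 1[u_w>u_z]$ almost surely under $\nu^\eta$.

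Choose $\eta_j\to0$ such that $\nu^{\eta_j}$ converges to some $\nu$. By continuity,
$$c(\nu)=c^*,\qquad\Gamma(\nu)=0,\qquad v_w=\mathbf 1[u_w>u_z]\quad\nu\text{-almost surely}.$$
Since $0<c^*<1$, the first two equalities imply that some $y\in Y$ has $c_y(\nu)=c^*$. She is a main challenger.

For each $j$, pick $n_j\geq j$ and $\nu_j\in F(n_j,\eta_j)$ within distance $1/j$ of $\nu^{\eta_j}$. Then $\nu_j\to\nu$, so Step 2(a) gives $v_y=\mathbf 1[u_y>u_w]$ almost surely under $\nu$. The pair $(v_w,v_y)$ therefore has the same distribution under $\nu$ as under $\lambda$. By (4),
$$c^*=c_y(\nu)=c_y(\lambda)<c^*,$$
which is a contradiction.

*Step 4 (The equilibria elect $w$).* Fix $\eta$ as in Step 3, and choose $\nu_n\in F(n,\eta)$. For large $n$, $\nu_n$ is induced by an equilibrium. Every limit point of $(\nu_n)$ has $\Gamma\geq2\eta$. By Step 2(b), $c(\nu_n)\to c^*$, and the probability of approving $w$ tends to $1-q$.

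Candidate $w$ loses only if some rival ties or beats her. By (1) and a union bound, this has probability at most $(m-1)G_n(c(\nu_n))$, which is (3). The bound tends to zero by Assumption 1 with $t=1$.

*Step 5 (Trembles).* Fix a large $n$. Let $\zeta$ be the joint distribution of a ranking drawn from $\rho$ and an independent, uniformly random ballot. In (A.4), replace $\mathrm{BR}_n(\nu)$ by $(1-\xi)\mathrm{BR}_n(\nu)+\xi\zeta$.

Fixed points exist as before. By the closed graph property, their limit points as $\xi\to0$ lie in $F(n,\eta)$, where $\Gamma>2\eta$. Hence $\kappa_\eta$ vanishes at these fixed points for small $\xi$, and they are equilibrium distributions of the election with trembles. We may take $\nu_n$ in Step 4 to be any of their limit points.

*Step 6 (The Condorcet winner).* Let $w$ be the Condorcet winner. If $q=0$, everyone ranks her first. It is then an equilibrium for everyone to approve only $w$, and she wins whenever anyone votes. This has probability tending to one, because $g_n(0)\leq G_n(\frac12)\to0$.

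If $q>0$, choose $z$ with $q_z=q$. For $x\notin Z\cup\{w\}$, the leader rule gives
$$p_x=\rho(u_w>u_z,\ u_w>u_x)\leq1-q,\qquad r_x=\rho(u_z>u_w,\ u_x>u_w)\leq q.$$
At least one inequality is strict, since two equalities would put $x$ in $Z$. Also $p_x-r_x=1-q-q_x\geq1-2q>0$, because $q_x\leq q$. Therefore
$$\sqrt{p_x}-\sqrt{r_x}=\frac{p_x-r_x}{\sqrt{p_x}+\sqrt{r_x}}>\frac{1-2q}{\sqrt{1-q}+\sqrt q}=\sqrt{1-q}-\sqrt q.\tag{A.5}$$
By (1), this is condition (4). So $(w,z)$ is self-consistent, and Proposition 1 follows from Proposition 2. ∎

### A.3 Proof of Proposition 3

**Part (i).** Suppose that $y$ Pareto dominates $w$. By admissibility, a voter who approves $w$ does not rank her last. With at most three candidates, he then ranks $y$ first and approves her as well. So $y$ has the highest score whenever $w$ does, and $w$ wins with probability at most $\frac12$.

**Part (ii).** The candidates are $w,z,a,y$. There are five types, whose shares equal their weights divided by $327$.

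| Type | Weight | Ranking | Ballot |
|---|---|---|---|
| 1 | 128 | $a\succ y\succ w\succ z$ | $\{a,w\}$ |
| 2 | 2 | $y\succ w\succ z\succ a$ | $\{y,w\}$ |
| 3 | 1 | $y\succ a\succ z\succ w$ | $\{y,a,z\}$ |
| 4 | 160 | $z\succ y\succ w\succ a$ | $\{z\}$ |
| 5 | 36 | $y\succ a\succ w\succ z$ | $\{y,a,w\}$ |

Each type has utilities $1,2\varepsilon,\varepsilon,0$ in the order of his ranking, where $\varepsilon>0$ is fixed in Step 3. Everyone prefers $y$ to $w$. Weight $167$ prefers $y$ to $z$, and weight $199$ prefers $y$ to $a$. Thus $y$ is the Condorcet winner and Pareto dominates $w$.

Let $\ell=n/327$. The numbers $N_1,\dots,N_5$ of other voters of each type are independent Poisson variables, with means $\ell$ times the weights. Their ballots give the scores
$$S_w=N_1+N_2+N_5,\qquad S_z=N_3+N_4,$$
$$S_a=N_1+N_3+N_5,\qquad S_y=N_2+N_3+N_5.$$
The respective means are $166\ell$, $161\ell$, $165\ell$ and $39\ell$, so the profile elects $w$. We show that, for large $n$, the listed ballot is each type's unique best response.

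*Step 1 (Votes on $w$ and $z$).* By (1), the values of $327(1-c_x)$ for $x=z,a,y$ are
$$(\sqrt{166}-\sqrt{161})^2<0.04,\qquad(\sqrt2-1)^2>0.17,\qquad(\sqrt{128}-1)^2>100.$$
So $z$ is the only main challenger, and Lemma 1 applies to every ballot. For large $n$, every best response approves the better of $w$ and $z$ and not the other, as in the table.

*Step 2 (Votes on $a$).* Consider the event that $N_2=N_3=0$, $N_1\geq2$ and $N_1+N_5\geq N_4+2$. Since $128+36>160$, it has probability $(1-o(1))e^{-3\ell}$. On this event $S_a=S_w$, and the other two candidates trail by at least two votes. Whatever the rest of the ballot, approving $a$ then transfers the victory from $w$ to $a$ with conditional probability $\frac12$.

The vote on $a$ is thus pivotal with positive probability. Type 1, who ranks her first, strictly prefers to approve her. Types 2 and 4, who rank her last, strictly prefer not to.

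Types 3 and 5 lose from approving $a$ only when she displaces $y$. This requires $S_y\geq S_w-1$, and
$$\Pr(N_3-N_1\geq-1)\leq2E\big[2^{N_3-N_1}\big]=2e^{-63\ell}.$$
This is negligible relative to $e^{-3\ell}$. For any fixed $\varepsilon$ and all large $n$, these types strictly prefer to approve $a$.

*Step 3 (Votes on $y$).* Let
$$X=(S_y-S_w,\ S_y-S_a,\ S_y-S_z)=(N_3-N_1,\ N_2-N_1,\ N_2+N_5-N_4).$$
Let $Q$ be the law under which the $N_i$ are independent Poisson variables with means $\ell(8,8,8,80,72)$. The likelihood ratio of the true law to $Q$ is
$$e^{-151\ell}\,16^{N_1}4^{-N_2}8^{-N_3}2^{N_4}2^{-N_5}=e^{-151\ell}\,8^{-X_1}2^{-X_2}2^{-X_3}.$$
Hence, for every $i\in\mathbb Z^3$,
$$\Pr(X=i)=e^{-151\ell}\,8^{-i_1}2^{-i_2}2^{-i_3}\,Q(X=i).\tag{A.6}$$

Given $N_1$ and $N_5$, the event $X=i$ requires
$$N_3=N_1+i_1,\qquad N_2=N_1+i_2,\qquad N_4=N_1+N_5+i_2-i_3.$$
By Stirling's formula, each of these three Poisson probabilities is $O(\ell^{-1/2})$ uniformly. Thus $Q(X=i)\leq C_1\ell^{-3/2}$ for all $i$.

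For a lower bound, fix $i$ and restrict $N_1$ and $N_5$ to lie within $\sqrt\ell$ of their $Q$-means. This event has $Q$-probability bounded away from zero. On it, the three required values lie within $O(\sqrt\ell)$ of their $Q$-means, so each has probability at least a constant times $\ell^{-1/2}$. Hence there is $C_2>0$ such that $Q(X=i)\geq C_2\ell^{-3/2}$ for all $i\in\{0,1,2\}^3$ and all large $\ell$.

Write $\beta_\ell=e^{-151\ell}\ell^{-3/2}$. The vote on $y$ can be pivotal only if every coordinate of $X$ is at least $-1$. Summing (A.6) over this region, it is pivotal with probability at most $C_3\beta_\ell$.

Now fix any votes on $w,z,a$ and any rival $f\in\{w,z,a\}$. Set the coordinate of $i$ that corresponds to $f$ equal to $v_f$, and set the other two equal to $2$. On $\{X=i\}$, if the voter does not approve $y$, she ties with $f$ ahead of the others. By (A.6), approving $y$ therefore displaces $f$ with probability at least $C_4\beta_\ell$. The positive constants $C_3$ and $C_4$ depend on neither $n$ nor $\varepsilon$.

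In particular, types 2, 3 and 5, who rank $y$ first, strictly prefer to approve her. For types 1 and 4, take $f$ to be their favorite. Their expected gain from approving $y$ is at most
$$\big[2\varepsilon C_3-(1-2\varepsilon)C_4\big]\beta_\ell,$$
which is negative once $\varepsilon$ is fixed small enough. Every vote in the table is thus strictly optimal for all large $n$. ∎

### A.4 Proof of Corollary 1

By single-peakedness, $q_x\leq\pi_-$ for every $x$ to the left of $w$, and $q_x\leq\pi_+$ for every $x$ to her right. The median candidate is therefore the Condorcet winner, and Part (i) follows from Proposition 1.

For Part (ii), let $z$ be the left neighbor of $w$, so that $q=\rho(u_z>u_w)=\pi_-$. We verify (4). For $x\notin Z$ to the left of $w$, we have $q_x\leq q<\frac12$, which is all that (A.5) uses.

For $x$ to the right of $w$, no voter prefers both $x$ and $z$ to $w$. Under the leader rule, $r_x=0$ and $p_x\geq\pi_0$. Hence
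$$c_x(\lambda)\leq1-\pi_0<1-(\sqrt{1-q}-\sqrt q)^2=2\sqrt{q(1-q)}.$$
So $(w,z)$ is self-consistent, and Proposition 2 applies. ∎
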